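\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\Pr{\mathbb{P}}
\def\1{\mathbf{1}}
\def\oP{o_{\Pr}}
\def\OP{O_{\Pr}}

\title{A short proof of the limit theorem for the profile MLE\\ in oscillating Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An oscillating Brownian motion with unknown threshold and unknown volatility levels is sampled $n$ times at spacing $n^{-\gamma}$, $\gamma\in[0,1)$. Brutsche, Hahn and Rohde showed that the maximum likelihood estimators of the levels are $\sqrt n$-consistent, and that the error of the threshold estimator, multiplied by $n^{(1+\gamma)/2}$, converges in law to the argsup of a drifted Poisson process directed by a local time. We give a short, self-contained proof on the unrestricted parameter space. It uses neither the infill theory nor a coupling. Its starting point is that the transition density with respect to the speed measure is continuous and symmetric. Continuity splits the log-likelihood exactly into a counting process and an integrated additive functional, and one variance bound controls both. Symmetry disposes of degenerate volatility levels. The proof covers every spacing $\Delta_n$ with $n\Delta_n\to\infty$.
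\end{abstract}

\section{Introduction and preliminaries}

A particle diffusing through two adjacent materials changes its volatility whenever it passes the interface. The simplest model of this kind is the oscillating Brownian motion (OBM) of \citet{KW}, which solves
\begin{equation}\label{eq:SDE}
dX_t=\sigma_{\rho,\alpha,\beta}(X_t)\,dW_t,\quad X_0=x_0,\qquad
\sigma_{\rho,\alpha,\beta}=\alpha\1_{(-\infty,\rho)}+\beta\1_{[\rho,\infty)}.
\end{equation}
Here $W$ is a Brownian motion, $\rho\in\R$ is the threshold, and the levels $\alpha,\beta>0$ are distinct. Strong existence and uniqueness are due to \citet{LeGall}. The statistical task is to recover the true parameter $(\rho_0,\alpha_0,\beta_0)$ from $X_0,X_{\Delta_n},\dots,X_{n\Delta_n}$. Standard likelihood theory does not apply, because the likelihood jumps in $\rho$ and $X$ is null-recurrent.

For $\Delta_n=1/n$ and known levels, \citet{BR} found the stable limit of the maximum likelihood estimator (MLE) of $\rho$. They split the likelihood ratio into nine regimes and adapted a stable limit theorem for semimartingales. \citet{BHR} then treated $\Delta_n=n^{-\gamma}$, $\gamma\in[0,1)$, with all three parameters unknown. Their proof, the only one we know of, imports the infill result by self-similarity and coupling. A long case analysis is then needed for the unknown levels.

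This article proves their theorem directly. Apart from textbook facts, the only input is the formula for the transition density. The savings come from three observations.
\begin{itemize}
\item Relative to the speed measure, the transition density is continuous in $\rho$. The jumps of the log-likelihood therefore just count the observations between $\rho_0$ and $\rho$. One variance bound treats this count and the continuous remainder at all relevant scales.
\item The same density is symmetric. The factors that blow up when a level tends to $0$ or $\infty$ therefore telescope, and a comparison with Gaussian likelihoods up to an error $\oP(n)$ suffices for consistency.
\item The threshold estimator maximizes the likelihood with the levels frozen at their estimates. Its limit law then requires only consistency of these estimates. Their rate is read off afterwards from the score equation.
\end{itemize}

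Several ingredients are borrowed. From \citet{BHR} we take the use of Brownian scaling, and the insight that upcrossings of a candidate threshold can be offset by other steps unless the last observation is extreme. Splitting a likelihood into jumps and a smooth part is classical for independent data \citep[Chapter~V]{IH}. The Poisson limit is obtained by the moment method of \citet{DK}; see also \citet{FP}. Our law of large numbers is a uniform relative of the local time approximations of \citet{Jacod}, \citet{LP} and \citet{Mazzonetto}. In neighboring models, Poisson-type limits of threshold estimators appear in \citet{Chan} for ergodic autoregressions and in \citet{CS}, who also use Laplace functionals, for regression with a nearly integrated threshold variable.

Section~\ref{sec:results} states the results, and Section~\ref{sec:preview} divides the proof into three steps. These are carried out in Sections~\ref{sec:I}--\ref{sec:III}. Section~\ref{sec:limit} concerns the limit law.

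\section{Main results}\label{sec:results}

Let $\varphi$ be the standard normal density and $\varphi_s(x)=\varphi(x/s)/s$. With $\bar x=(x-\rho)/\sigma_{\rho,\alpha,\beta}(x)$, the transition density of \eqref{eq:SDE} found by \citet{KW}, in the version used by \citet{BHR}, is
\begin{equation}\label{eq:density}
p_t^{\rho,\alpha,\beta}(x,y)=
\begin{cases}
\frac1\alpha\big[\varphi_{\sqrt t}(\bar y-\bar x)-\frac{\alpha-\beta}{\alpha+\beta}\,\varphi_{\sqrt t}(|\bar x|+|\bar y|)\big],& y\le\rho,\\[1ex]
\frac1\beta\big[\varphi_{\sqrt t}(\bar y-\bar x)+\frac{\alpha-\beta}{\alpha+\beta}\,\varphi_{\sqrt t}(|\bar x|+|\bar y|)\big],& y>\rho.
\end{cases}
\end{equation}
For a function that is c\`adl\`ag in its first argument, $\mathrm{Argsup}$ is the set of points at which the value, or the left limit in that argument, equals the supremum. If there is exactly one such point, it is denoted by $\arg\sup$. Let $(\hat\rho_n,\hat\alpha_n,\hat\beta_n)$ be any measurable selection from
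\begin{equation}\label{eq:MLE}
\underset{\rho\in\R,\ \alpha,\beta>0}{\mathrm{Argsup}}\ \sum_{k=1}^n\log p_{\Delta_n}^{\rho,\alpha,\beta}(X_{(k-1)\Delta_n},X_{k\Delta_n}),
\end{equation}
defined arbitrarily when this set is empty.

To describe the limit, let $X'$ be an OBM with the true parameter, started at $\rho_0$, and let
\begin{equation}\label{eq:L}
L=\lim_{\epsilon\searrow0}\frac1{2\epsilon}\int_0^1\1\{|X'_t-\rho_0|<\epsilon\}\,d\langle X'\rangle_t
\end{equation}
be its local time at the threshold. Take standard Poisson processes $N,N'$ such that $N,N',L$ are independent. Put $\Pi(z)=N(zL/\beta_0^2)$ for $z\ge0$ and $\Pi(z)=-N'((|z|L/\alpha_0^2)-)$ for $z<0$, and define
\begin{equation}\label{eq:ell}
\ell(z)=\lambda\Pi(z)-\kappa Lz,\qquad \lambda=\log(\beta_0^2/\alpha_0^2),\quad \kappa=\alpha_0^{-2}-\beta_0^{-2}.
\end{equation}
This is the process $\ell^{\rho_0,\alpha_0,\beta_0}$ of \citet{BHR}.

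\begin{thm}\label{thm:main}
Let $\alpha_0\ne\beta_0$, and let $\Delta_n>0$ satisfy $(x_0-\rho_0)/\sqrt{n\Delta_n}\to0$. Then the set \eqref{eq:MLE} is non-empty with probability tending to one, $\sqrt n(\hat\alpha_n-\alpha_0,\hat\beta_n-\beta_0)=\OP(1)$, and
\[
\sqrt{n/\Delta_n}\,(\hat\rho_n-\rho_0)\ \stackrel{\mathcal D}{\longrightarrow}\ \underset{z\in\R}{\arg\sup}\ \ell(z).
\]
\end{thm}

For $\Delta_n=n^{-\gamma}$ with $\gamma\in[0,1)$, the hypothesis holds for every $x_0$ and the rate is $n^{(1+\gamma)/2}$. This case is Theorem~2.1 of \citet{BHR}. We also record the properties of the limit.

\begin{proposition}\label{prop:limit}
Almost surely, $\mathrm{Argsup}\,\ell$ is a single point $z^*$. It has the law of $\frac{\alpha_0+\beta_0}{2\alpha_0\beta_0}\,\zeta/|Z|$, where $\zeta$ is the argsup of \eqref{eq:ell} with $L$ replaced by $1$, and $Z$ is an independent standard normal variable. This law is absolutely continuous, does not depend on $\rho_0$, and is weakly continuous in $(\alpha_0,\beta_0)$.
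\end{proposition}

Uniqueness was shown by \citet{BR}, and the two continuity statements are Theorem~2.2 of \citet{BHR}. The law of $L$ is known from the link with skew Brownian motion \citep[see][]{LP}. Short proofs are included for completeness.

\section{Preview of the proof of Theorem~\ref{thm:main}}\label{sec:preview}

From now on we write $\alpha,\beta$ for the true levels and $a,b$ for candidate levels. Constants $c,C>0$ depend only on $\alpha,\beta$ and may change from line to line. ``With high probability'' means with probability tending to one. We use the elementary fact that $V_n=\OP(1)$ if $\Pr(|V_n|>K_n)\to0$ for every sequence $K_n\to\infty$ with $K_n\le n$.

\subsection{Rescaling and factorization}

The process $Y_t=(X_{t\Delta_n}-\rho_0)/\sqrt{\Delta_n}$ is an OBM with parameter $\theta_0=(0,\alpha,\beta)$. We call its driving Brownian motion $W$ again. The law of $Y$ depends on $n$ only through the starting point $Y_0=o(\sqrt n)$. The data are now $Y_0,\dots,Y_n$, and a candidate threshold $\rho$ becomes $r=(\rho-\rho_0)/\sqrt{\Delta_n}$.

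For $\theta=(r,a,b)\in\Theta=\R\times(0,\infty)^2$, let $\sigma_\theta$ equal $a$ on $(-\infty,r)$, $b$ on $(r,\infty)$, and $a\wedge b$ at $r$. With
\[
\bar x=\frac{x-r}{\sigma_\theta(x)},\qquad h=\frac{2ab}{a+b},\qquad \eta=\eta_\theta(x,y)=e^{-2(\bar x\bar y)^+},
\]
define
\begin{equation}\label{eq:q}
q^\theta(x,y)=\varphi(\bar y-\bar x)\big[(1-\eta)\sigma_\theta(y)+\eta h\big],\qquad
p^\theta(x,y)=\frac{q^\theta(x,y)}{\sigma_\theta(y)^2}.
\end{equation}
Since $\eta\,\varphi(\bar y-\bar x)=\varphi(|\bar x|+|\bar y|)$, the function $p^\theta$ agrees with $p_1^{r,a,b}$ for $y\ne r$. Moreover, $\eta=1$ unless $x$ and $y$ lie strictly on the same side of $r$. Hence \emph{$q^\theta(x,y)$ is symmetric in $(x,y)$ and continuous in $(\theta,x,y)$.}

By the choice of $\sigma_\theta(r)$, the function
\[
\ell_n(\theta)=\sum_{k=1}^n\log p^\theta(Y_{k-1},Y_k)
\]
is upper semicontinuous. Up to an additive constant, it is the larger of the log-likelihood in \eqref{eq:MLE} and its left limit in the threshold. So \eqref{eq:MLE} corresponds to the set of maximizers of $\ell_n$. We denote the selected one by $\hat\theta=(\hat r,\hat a,\hat b)$ and must find the limit of
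\[
\hat z=\sqrt n\,\hat r=\sqrt{n/\Delta_n}\,(\hat\rho_n-\rho_0).
\]
The reflection $(Y,r,a,b)\mapsto(-Y,-r,b,a)$ preserves $\ell_n$, and interchanging the true levels changes the sign of $\arg\sup\ell$ in law. \emph{We may therefore assume $\alpha<\beta$}, so that $\lambda,\kappa>0$.

Write $\sigma,p,q$ for the functions belonging to $\theta_0$. We have $|y-x|/\beta\le|\bar y-\bar x|\le|y-x|/\alpha$, and on each quadrant $q$ is a linear combination of $\varphi(\bar y-\bar x)$ and $\varphi(|\bar x|+|\bar y|)$. Thus
\begin{equation}\label{eq:gauss}
c\,\varphi_\alpha(y-x)\le q(x,y)\le C\varphi_\beta(y-x),\qquad |\nabla q(x,y)|\le Ce^{-|y-x|}\quad(xy\neq0).
\end{equation}
With respect to the speed measure $m(dy)=\sigma(y)^{-2}dy$, the transition density of $Y$ is $q_t(x,y)=t^{-1/2}q(x/\sqrt t,y/\sqrt t)$. As $q$ is bounded and Lipschitz, hence H\"older of order $1/2$,
\begin{equation}\label{eq:qt}
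q_t(x,y)\le Ct^{-1/2},\qquad |q_t(x,y)-q_t(x,0)|\le Ct^{-3/4}|y|^{1/2}.
\end{equation}
Finally, let $\mu(dx,dy)=q(x,y)m(dx)m(dy)$. By symmetry, both marginals of $\mu$ equal $m$.

\subsection{The three steps}

\noindent\textbf{Step I.} We first study the observations without reference to the likelihood. Put
\[
N_n(z)=\sum_{k=1}^n\big(\1\{\sqrt n\,Y_k\le z\}-\1\{Y_k\le0\}\big),\qquad
S_n(f)=\frac1{\sqrt n}\sum_{k=1}^nf(Y_{k-1},Y_k).
\]
The role of the local time is played by $\Lambda_n=S_n(g)$, where $g(x,y)=g(y)=\beta^2\1_{(1,2]}(y)$. Note that $\mu(g)=1$.

\begin{proposition}\label{prop:cox}
The variable $L$ has the law of $\frac{2\alpha\beta}{\alpha+\beta}|Z|$, and the finite-dimensional distributions of $(N_n,\Lambda_n)$ converge to those of $(\Pi,L)$.
\end{proposition}

In particular, $\Lambda_n=\OP(1)$, and every variable of the form $\Lambda_n+\oP(1)$ is positive with high probability. The next result replaces the ergodic theorem. Let
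\[
M(z)=z/\sigma(z)^2,\qquad v(x,y)=e^{2|y-x|-|x|},\qquad \tau_rf(x,y)=f(x-r,y-r).
\]

\begin{proposition}\label{prop:lln}
Let $\delta_n\to0$ and $K_n\to\infty$ be positive sequences.
\begin{itemize}
\item[(a)] Uniformly in $K_n\le|z|\le\delta_nn$, we have $N_n(z)=M(z)(\Lambda_n+\oP(1))$.
\item[(b)] If $f$ is measurable and $|f|\le Cv$, then, uniformly in $|z|\le\delta_nn$,
\[
\int_0^zS_n(\tau_{u/\sqrt n}f)\,du=\Lambda_n\int_0^z\mu(\tau_{u/\sqrt n}f)\,du+(1+|z|)\,\oP(1).
\]
\end{itemize}
\end{proposition}

\noindent\textbf{Step II.} A crude global bound brings the estimator into the range of Proposition~\ref{prop:lln}.

\begin{proposition}\label{prop:cons}
There is a sequence $\delta_n\to0$ such that, with high probability, $\ell_n$ attains its supremum over $\Theta$ and all maximizers lie in
\[
\Theta_n=\big\{\theta:\ |r|\le\delta_n\sqrt n,\ |a-\alpha|\le\delta_n,\ |b-\beta|\le\delta_n\big\}.
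\]
\end{proposition}

\noindent\textbf{Step III.} We expand $z\mapsto\ell_n(z/\sqrt n,\hat a,\hat b)$ on the whole range $|z|\le\delta_nn$. This one expansion, \eqref{eq:expansion} below, gives both the tightness and the limit law of $\hat z$. The score equation then gives the rate of $(\hat a,\hat b)$.

\section{Details on Step I of the proof of Theorem~\ref{thm:main}}\label{sec:I}

\begin{proof}[Proof of Proposition~\ref{prop:cox}]
Let $\Sigma_j=\{t\in(0,\infty)^j:t_1+\dots+t_j\le1\}$, and recall that $\int_{\Sigma_j}\prod_it_i^{-1/2}dt=\pi^{j/2}/\Gamma(1+j/2)$. By the Markov property, the $j$-th moment of the expression under the limit in \eqref{eq:L} is
\[
j!\int_{\Sigma_j}(2\epsilon)^{-j}\int_{(-\epsilon,\epsilon)^j}\prod_{i=1}^jq_{t_i}(y_{i-1},y_i)\,dy\,dt,\qquad y_0=0.
\]
By \eqref{eq:qt}, this is bounded in $\epsilon$ for each $j$. Uniform integrability and dominated convergence give Kac's formula
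\begin{equation}\label{eq:kac}
\frac{\E[L^j]}{j!}=\int_{\Sigma_j}\prod_{i=1}^jq_{t_i}(0,0)\,dt=\Big(\frac{2\alpha\beta}{\alpha+\beta}\Big)^j\frac{2^{-j/2}}{\Gamma(1+j/2)}.
\end{equation}
So $L$ has the moments, and hence the law, of $\frac{2\alpha\beta}{\alpha+\beta}|Z|$.

Now let $f_n\le0$ be bounded functions that vanish outside $[-2,2]$ and satisfy $\sqrt n\,m(f_n)\to-u\in\R$. We claim that
\begin{equation}\label{eq:pgf}
\E\prod_{k=1}^n(1+f_n(Y_k))\longrightarrow\E[e^{-uL}].
\end{equation}
Expand the product. The term of order $j$ is a sum over $0=k_0<k_1<\dots<k_j\le n$. Writing $k_i-k_{i-1}=\lceil nt_i\rceil$ and $y_0=Y_0$, it equals
\[
\int_{\Sigma_j}\1\Big\{\sum_i\lceil nt_i\rceil\le n\Big\}\int_{\R^j}\prod_{i=1}^j\Big[\sqrt n\,q_{\lceil nt_i\rceil}(y_{i-1},y_i)\ \sqrt nf_n(y_i)\,m(dy_i)\Big]\,dt.
\]
The kernel $\sqrt n\,q_{\lceil nt\rceil}(x,y)=q_{\lceil nt\rceil/n}(x/\sqrt n,y/\sqrt n)$ is at most $Ct^{-1/2}$. Because $Y_0=o(\sqrt n)$, it tends to $q_t(0,0)$ uniformly in $x,y\in[-2,2]\cup\{Y_0\}$. By \eqref{eq:kac}, the term of order $j$ tends to $(-u)^j\E[L^j]/j!$. Its modulus is at most $(C\sup_n\sqrt n\,m(|f_n|))^j/\Gamma(1+j/2)$, which is summable in $j$. This proves \eqref{eq:pgf}.

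Apply it to $f_n(y)=\exp(-F(\sqrt n\,y)-sg(y)/\sqrt n)-1$, where $s\ge0$ and $F\ge0$ is a step function with compact support. For large $n$, the two terms in the exponent have disjoint supports in $[-2,2]$, so $u=m(1-e^{-F})+s$. We obtain
\[
\E\exp\Big(-\int F\,dN_n-s\Lambda_n\Big)\longrightarrow\E\exp\big(-L\,m(1-e^{-F})-sL\big)=\E\exp\Big(-\int F\,d\Pi-sL\Big),
\]
since, given $L$, the measure $d\Pi$ is Poisson with intensity $Lm$. Thus the joint Laplace transforms of $\Lambda_n$ and the increments of $N_n$ converge. As $N_n(0)=\Pi(0)=0$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lln}]
Both parts follow from one estimate: if $\mu(|f|)\le C$, then
\begin{equation}\label{eq:var}
\E\big[(S_n(f)-\mu(f)\Lambda_n)^2\big]\le C\left(\frac{\E[f(Y_0,Y_1)^2]}{n}+\frac{\mu(f^2)}{n^{1/2}}+\frac{1+\mu(|x|^{1/2}|f|)}{n^{1/4}}\right).
\end{equation}
To prove it, we may replace $f$ by $f-\mu(f)g$ and assume $\mu(f)=0$. Put $\xi_k=f(Y_{k-1},Y_k)$. For $k\ge2$, the law of $(Y_{k-1},Y_k)$ is $q_{k-1}(Y_0,x)\mu(dx,dy)\le Ck^{-1/2}\mu(dx,dy)$. Hence
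\begin{equation}\label{eq:first}
\sum_{k=2}^n\E|\xi_k|\le C\sqrt n\,\mu(|f|),\qquad\sum_{k=2}^n\E[\xi_k^2]\le C\sqrt n\,\mu(f^2).
\end{equation}
For $i\ge1$, the centering and \eqref{eq:qt} give
\[
\big|\E[\xi_{k+1+i}\mid Y_0,\dots,Y_k]\big|=\Big|\int\big(q_i(Y_k,x)-q_i(Y_k,0)\big)f(x,y)\,\mu(dx,dy)\Big|\le Ci^{-3/4}\mu(|x|^{1/2}|f|).
\]
Using $2|\xi_k\xi_{k+1}|\le\xi_k^2+\xi_{k+1}^2$ for neighboring terms, we find
\[
\E\Big[\Big(\sum_{k=2}^n\xi_k\Big)^2\Big]\le Cn^{1/2}\mu(f^2)+Cn^{3/4}\mu(|f|)\,\mu(|x|^{1/2}|f|).
\]
Adding the term $k=1$ yields \eqref{eq:var}.

(a) Let $I$ be the interval between $0$ and $z/\sqrt n$, and take $f(x,y)=\1_I(y)/m(I)$. Then $\mu(f)=1$, $\mu(f^2)=\sqrt n/|M(z)|$, and $S_n(f)=N_n(z)/M(z)$ almost surely. By \eqref{eq:gauss}, $\E[f(Y_0,Y_1)^2]\le C\mu(f^2)$ and $\mu(|x|^{1/2}f)\le C(1+|z/\sqrt n|^{1/2})$. Therefore
\[
\E\big[(N_n(z)/M(z)-\Lambda_n)^2\big]\le C\big(|z|^{-1}+n^{-1/4}+|z/n|^{1/2}\big).
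\]
Fix $\epsilon\in(0,1)$ and sum over the points $z=\pm(1+\epsilon)^j$ with $K_n/2\le|z|\le2\delta_nn$. The sum is $O(K_n^{-1}+n^{-1/4}\log n+\delta_n^{1/2})$, so (a) holds uniformly on this grid. Since $N_n$ is monotone, $|N_n(z)/M(z)-\Lambda_n|\le\epsilon\Lambda_n+\oP(1)$ uniformly between the grid points. As $\epsilon$ is arbitrary and $\Lambda_n=\OP(1)$, part (a) follows.

(b) By \eqref{eq:gauss}, the quantities $\mu(\tau_rv)$, $\mu((\tau_rv)^2)$ and $\E[\tau_rv(Y_0,Y_1)^2]$ are bounded in $r$ and $n$, and $\mu(|x|^{1/2}\tau_rv)\le C(1+|r|^{1/2})$. So by \eqref{eq:var}, the difference $R_n(u)=S_n(\tau_{u/\sqrt n}f)-\mu(\tau_{u/\sqrt n}f)\Lambda_n$ satisfies $\E|R_n(u)|\le C(n^{-1/8}+|u/n|^{1/4})$. For all $|z|\le\delta_nn$,
\[
\frac1{1+|z|}\Big|\int_0^zR_n(u)\,du\Big|\le\int_{-\delta_nn}^{\delta_nn}\frac{|R_n(u)|}{1+|u|}\,du.
\]
The right-hand side has expectation $O(n^{-1/8}\log n+\delta_n^{1/4})$, which tends to zero.
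\end{proof}

\section{Details on Step II of the proof of Theorem~\ref{thm:main}}\label{sec:II}

\begin{lemma}\label{lem:global}
With high probability, uniformly in $\theta\in\Theta$,
\begin{equation}\label{eq:global}
\ell_n(\theta)-\ell_n(\theta_0)\le-c\sum_{k=1}^n\min\big\{1,(\sigma_\theta(Y_k)-\sigma(Y_k))^2\big\}+\oP(n).
\end{equation}
\end{lemma}

\begin{proof}
Let $l=\lfloor n^{2/3}\rfloor$ and $w=n^{4/9}$. Cut $\{1,\dots,n\}$ into blocks $B$ of consecutive integers with $l\le|B|\le2l$. The time span of $B$ is $\bigcup_{k\in B}[k-1,k]$. Put $\chi_B=|B|^{-1}\sum_{k\in B}(W_k-W_{k-1})^2$. Since $\sum_B\E[(\chi_B-1)^2]\le2n/l^2$, we have $\max_B|\chi_B-1|=\oP(1)$. We work on the event that $\max_B\chi_B\le2$ and that
\begin{itemize}
\item[(i)] the oscillation of $Y$ over the time span of each block is at most $w$;
\item[(ii)] the last block contains indices $k,k'$ with $Y_{k-1},Y_k>Y_n$ and $Y_{k'-1},Y_{k'}<Y_n$.
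\end{itemize}
This event has high probability. Indeed, by the Burkholder--Davis--Gundy inequality, (i) fails with probability at most $C(n/l)\,l^2/w^4\to0$. Also $\Pr(|Y_n|\le w)\le Cw/\sqrt n\to0$. If (i) holds and $|Y_n|>w$, then $Y_{n-i}-Y_n=\sigma(Y_n)(W_{n-i}-W_n)$ for $i\le l$, and $W_{n-i}-W_n$ is a Gaussian random walk in $i$. For each $i\ge1$, such a walk is positive at times $i$ and $i+1$ with probability at least $1/4$. By the Hewitt--Savage law, an infinite walk does this infinitely often almost surely, and likewise for negative values. Since $l\to\infty$, (ii) follows.

\smallskip\noindent\emph{Symmetrization.} Let $d_k=Y_k-Y_{k-1}$, $s_k=\sigma_\theta(Y_{k-1})\vee\sigma_\theta(Y_k)$ and $\eta_k=\eta_\theta(Y_{k-1},Y_k)$. As $h\le2(a\wedge b)$, the bracket in \eqref{eq:q} is at most $(1+\eta)(\sigma_\theta(x)\wedge\sigma_\theta(y))$. Also $|\bar y-\bar x|\ge|y-x|/(\sigma_\theta(x)\vee\sigma_\theta(y))$. Consequently,
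\[
e^{\ell_n(\theta)}=\frac{\sigma_\theta(Y_0)}{\sigma_\theta(Y_n)}\prod_{k=1}^n\frac{q^\theta(Y_{k-1},Y_k)}{\sigma_\theta(Y_{k-1})\sigma_\theta(Y_k)}
\le\frac{\sigma_\theta(Y_0)}{\sigma_\theta(Y_n)}\prod_{k=1}^n(1+\eta_k)\varphi_{s_k}(d_k).
\]
We have $\sigma_\theta(Y_0)\le s_1$. Since $\sigma_\theta$ is monotone, (ii) provides an index $j$ in the last block with $s_j\le\sigma_\theta(Y_n)$. So the prefactor is at most $s_1/s_j$, and
\begin{equation}\label{eq:terms}
\ell_n(\theta)-\ell_n(\theta_0)\le\sum_{k=1}^n\log\frac{(1+\eta_k)\,s_k^{-i_k}\varphi(d_k/s_k)}{p(Y_{k-1},Y_k)},
\end{equation}
where $i_1=0$, $i_j=2$, and $i_k=1$ otherwise. Call a block \emph{bad} if it is the first or the last one, or if $Y$ comes within distance $w$ of $0$ or of $r$ during its time span. Call it \emph{good} otherwise.

\smallskip\noindent\emph{Bad blocks.} By (i), they contain at most $4l+2H$ indices, where $H=\sup_{x\in\R}\#\{1\le k\le n:|Y_k-x|\le2w\}$. Now $H^2$ is at most the number of pairs $(k,k')$ with $|Y_k-Y_{k'}|\le4w$. By \eqref{eq:qt}, $\E[H^2]\le n+Cwn^{3/2}=o(n^2)$.

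For $i\in\{0,1,2\}$ and all $s>0$ we have $s^{-i}\varphi(d/s)\le|d|^{-i}$. Together with the lower bound in \eqref{eq:gauss}, this shows that the $k$-th term of \eqref{eq:terms} is at most $Ce_k$, where $e_k=1+d_k^2+|\log|d_k||$. The upper bound in \eqref{eq:gauss} gives $\E[e_k^2]\le C$. Whatever the value of $\theta$, the bad blocks therefore contribute at most
\[
C(4l+2H)^{1/2}\Big(\sum_{k=1}^ne_k^2\Big)^{1/2}=\oP(n).
\]

\smallskip\noindent\emph{Good blocks.} During a good block $B$, both $\sigma(Y_t)=s_0$ and $\sigma_\theta(Y_t)=s$ are constant. For $k\in B$ we have $d_k=s_0(W_k-W_{k-1})$, $\eta_k\le e^{-2w^2/s^2}$ and $p(Y_{k-1},Y_k)\ge(1-e^{-2w^2/\beta^2})\varphi_{s_0}(d_k)$. With $\psi(x)=x-1-\log x$,
\[
\frac1{|B|}\sum_{k\in B}\log\frac{\varphi_s(d_k)}{\varphi_{s_0}(d_k)}=\tfrac12\psi(\chi_B)-\tfrac12\psi(\chi_Bs_0^2/s^2).
\]
So the average over $B$ of the terms in \eqref{eq:terms} is at most
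\[
e^{-2w^2/s^2}-\tfrac12\psi(\chi_Bs_0^2/s^2)+\oP(1)\le-\min\big\{1,\tfrac12\psi(\chi_Bs_0^2/s^2)\big\}+\oP(1),
\]
uniformly in $\theta$ and $B$. For the last inequality, note that the exponential is at most $e^{-2w}$ if $s^2\le w$, while $\psi(\chi_Bs_0^2/s^2)\ge4$ if $s^2>w$ and $n$ is large.

Finally, $\psi(e^t)\ge c\min\{1,t^2\}$, and the latter function of $t$ is Lipschitz. So we may drop $\chi_B$ at the cost $\oP(1)$. As $s_0\in\{\alpha,\beta\}$, the average is then at most $-c\min\{1,(s-s_0)^2\}+\oP(1)$. Summing over the good blocks gives \eqref{eq:global} with the bad indices omitted from the sum. Restoring them costs at most $c(4l+2H)=\oP(n)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cons}]
Choose $\delta_n\to0$ so slowly that $\delta_nn\to\infty$ and the remainder in \eqref{eq:global} is $\oP(\delta_n^3n)$. Consider the four intervals
\[
\big(i\delta_n\sqrt n,\,(i+1)\delta_n\sqrt n\big),\qquad i=-2,-1,0,1.
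\]
By Proposition~\ref{prop:lln}(a), each contains at least $\delta_nn(\Lambda_n+\oP(1))/\beta^2$ observations.

For large $n$ and $\theta\notin\Theta_n$, we have $|\sigma_\theta-\sigma|\ge\delta_n$ throughout one of them. Indeed, if $|r|>\delta_n\sqrt n$, then $\sigma_\theta$ takes a single value on the two inner intervals, whereas $\sigma$ equals $\alpha$ on one and $\beta$ on the other. If $|r|\le\delta_n\sqrt n$, then $|\sigma_\theta-\sigma|$ equals $|a-\alpha|$ and $|b-\beta|$ on the two outer intervals. By Lemma~\ref{lem:global}, with high probability,
\[
\sup_{\theta\notin\Theta_n}\ell_n(\theta)-\ell_n(\theta_0)\le-c\,\delta_n^3n\,(\Lambda_n+\oP(1))<0.
\]
The set $\Theta_n$ is compact and contains $\theta_0$, and the upper semicontinuous function $\ell_n$ attains its supremum on it.
\end{proof}

\section{Details on Step III of the proof of Theorem~\ref{thm:main}}\label{sec:III}

We need two deterministic lemmas. Fix a compact rectangle $U\subset\{0<a<b\}$ with $(\alpha,\beta)$ in its interior. Let $f^{a,b}=-(\partial_x+\partial_y)\log q^{(0,a,b)}$ off the coordinate axes, and $f^{a,b}=0$ on them. Since $q^{(r,a,b)}=\tau_rq^{(0,a,b)}$ is continuous and piecewise smooth in $r$,
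\begin{equation}\label{eq:ftc}
\log q^{(r,a,b)}-\log q^{(0,a,b)}=\int_0^r\tau_sf^{a,b}\,ds.
\end{equation}

\begin{lemma}\label{lem:deriv}
For $(a,b)\in U$, $|r|\le1$ and $d=y-x$,
\begin{itemize}
\item[(a)] $|f^{a,b}|+|\partial_af^{a,b}|+|\partial_bf^{a,b}|\le Cv$,
\item[(b)] $\big|a^3\partial_a\log p^\theta-(d^2-a^2)\1\{y\le0\}\big|+\big|b^3\partial_b\log p^\theta-(d^2-b^2)\1\{y>0\}\big|\le Cv$.
\end{itemize}
\end{lemma}

\begin{proof}
First let $r=0$. If $xy\le0$, then $q^\theta=h\,\varphi\big((x\vee y)/b-(x\wedge y)/a\big)$ and $|x|,|y|\le|d|$. So the left-hand sides are at most $C(1+d^2)$, while $v\ge e^{|d|}$. If $xy>0$ and $s=\sigma_\theta(y)$, then
\[
\log p^\theta=\log q^\theta-2\log s=\log\varphi_s(d)+R,\qquad R=\log\big(1+(h/s-1)e^{-2xy/s^2}\big).
\]
Here $(\partial_x+\partial_y)\log\varphi_s(d)=0$ and $s^3\partial_s\log\varphi_s(d)=d^2-s^2$. It remains to bound the first and second derivatives of $R$ in $(x,y,a,b)$. The argument of the logarithm is at least $\min\{1,h/s\}\ge c$. With $t=|x|\wedge|y|$, these derivatives are therefore bounded by
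\[
C(1+|x|+|y|)^4e^{-cxy}\le C(1+2t+|d|)^4e^{-ct^2}\le Ce^{|d|-t}\le Cv.
\]
For $|r|\le1$, part (b) follows by translation. Indeed, $\tau_rv\le ev$, and $\1\{y\le r\}$ differs from $\1\{y\le0\}$ only if $|y|\le1$, in which case $v\ge e^{|d|-1}$.
\end{proof}

\begin{lemma}\label{lem:drift}
The function $G(r)=\int_0^r\mu(\tau_sf^{\alpha,\beta})\,ds$ satisfies $G'(0)=-\kappa$, and $\lambda M(r)+G(r)\le-c|r|$ for all $r\in\R$.
\end{lemma}

\begin{proof}
By dominated convergence,
\[
G'(0)=\mu(f^{\alpha,\beta})=-\int\Big[\int(\partial_x+\partial_y)q(x,y)\,m(dy)\Big]m(dx).
\]
Differentiating $\int q(x,y)m(dy)=1$, as \eqref{eq:gauss} permits, gives $\int\partial_xq\,m(dy)=0$ for $x\ne0$. Integrating over each half-line gives $\int\partial_yq\,m(dy)=\kappa\,q(x,0)$. By symmetry, $\int q(x,0)m(dx)=1$. So $G'(0)=-\kappa$.

Write $p^r=p^{(r,\alpha,\beta)}$. By \eqref{eq:q} and \eqref{eq:ftc}, $\lambda M(r)+G(r)=\mu(\log(p^r/p))$. Bounding the Kullback--Leibler divergence from below by the squared Hellinger distance, we get
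\[
\lambda M(r)+G(r)\le-\iint\big(\sqrt{p^r(x,y)}-\sqrt{p(x,y)}\big)^2\,dy\,m(dx).
\]
Let $y$ lie strictly between $0$ and $r$, so that the two parameters assign different levels to $y$. Since $\alpha<h<\beta$, formula \eqref{eq:q} shows that one of $p(y,y)$ and $p^r(y,y)$ is at least $\varphi(0)/\alpha$ and the other is at most $\varphi(0)/\beta$. Both densities are bounded and Lipschitz in $x$, uniformly in $y$ and $r$. Hence the integrand is at least $c$ for $|x-y|\le c$, and the double integral is at least $c|r|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We work on the event of Proposition~\ref{prop:cons}, with $n$ so large that $(\hat a,\hat b)$ lies in the interior of $U$. Then $|\hat z|\le\delta_nn$, and $\hat z$ maximizes
\[
D_n(z)=\ell_n(z/\sqrt n,\hat a,\hat b)-\ell_n(0,\hat a,\hat b)=\log(\hat b^2/\hat a^2)\,N_n(z)+\int_0^zS_n(\tau_{u/\sqrt n}f^{\hat a,\hat b})\,du.
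\]
The second equality follows from \eqref{eq:q} and \eqref{eq:ftc}. By Lemma~\ref{lem:deriv}(a), $|f^{\hat a,\hat b}-f^{\alpha,\beta}|\le C\delta_nv$. Apply Proposition~\ref{prop:lln}(b) to $f^{\alpha,\beta}$ and to $v$, and recall that $\mu(\tau_rv)\le C$. Uniformly in $|z|\le\delta_nn$, this gives
\begin{equation}\label{eq:expansion}
D_n(z)=(\lambda+\oP(1))N_n(z)+\Lambda_n\sqrt n\,G(z/\sqrt n)+(1+|z|)\,\oP(1).
\end{equation}

\smallskip\noindent\emph{Tightness of $\hat z$.} Let $K_n\to\infty$. We insert Proposition~\ref{prop:lln}(a) into \eqref{eq:expansion} and use $M(z)=\sqrt nM(z/\sqrt n)$ and Lemma~\ref{lem:drift}. Uniformly in $K_n\le|z|\le\delta_nn$,
\[
D_n(z)\le-c|z|(\Lambda_n+\oP(1)).
\]
With high probability this is negative on the whole range, whereas $D_n(\hat z)\ge D_n(0)=0$. Thus $\Pr(|\hat z|>K_n)\to0$, and $\hat z=\OP(1)$.

\smallskip\noindent\emph{Limit law of $\hat z$.} We follow the usual argmax argument \citep[Theorem~3.2.2]{VW}. Let $J=[-K,K]$ and $Q_n(z)=\lambda N_n(z)-\kappa\Lambda_nz$. By \eqref{eq:expansion}, $G'(0)=-\kappa$ and $N_n(\pm K)=\OP(1)$, we have $\sup_J|D_n-Q_n|=\oP(1)$.

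Let $I\subset J$ be a closed interval. Since $N_n$ is non-decreasing, $\sup_IQ_n$ exceeds the maximum of $Q_n$ over a grid in $I$ of mesh $\epsilon$, endpoints included, by at most $\kappa\Lambda_n\epsilon$. The same holds for $\ell$, with $L$ in place of $\Lambda_n$. Proposition~\ref{prop:cox} therefore implies
\[
\sup_ID_n-\sup_JD_n\ \stackrel{\mathcal D}{\longrightarrow}\ \sup_I\ell-\sup_J\ell.
\]
The process $\ell$ is upper semicontinuous, and by Proposition~\ref{prop:limit} it has a unique maximizer $z^*$. By the portmanteau theorem,
\[
\limsup_{n\to\infty}\Pr(\hat z\in I)\le\Pr\Big(\sup_I\ell=\sup_J\ell\Big)\le\Pr(z^*\in I)+\Pr(|z^*|>K).
\]
Take $I=[-K,t]$ and $I=[t,K]$, and let $K\to\infty$. By tightness, $\limsup_n\Pr(\hat z\le t)\le\Pr(z^*\le t)$ and $\limsup_n\Pr(\hat z\ge t)\le\Pr(z^*\ge t)$ for all $t$. So $\hat z$ converges in law to $z^*$.

\smallskip\noindent\emph{Rate of the levels.} With high probability, $|\hat r|\le1$. For fixed $r$, the function $\ell_n$ is smooth on $U$, so $\partial_a\ell_n(\hat\theta)=0$. Apply Lemma~\ref{lem:deriv}(b) at $\hat\theta$ and at $\theta_0$, sum over the observations and subtract. With $A_n=\#\{1\le k\le n:Y_k\le0\}$, we get
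\[
A_n|\hat a^2-\alpha^2|\le\alpha^3|\partial_a\ell_n(\theta_0)|+C\sqrt n\,S_n(v).
\]
Here $\E[S_n(v)]\le C$, as in \eqref{eq:first}. The score $\partial_a\ell_n(\theta_0)$ is a sum of martingale differences, because $\int\partial_ap^\theta(x,y)\,dy=0$. Their variances are bounded, by Lemma~\ref{lem:deriv}(b) and \eqref{eq:gauss}. So the right-hand side is $\OP(\sqrt n)$.

If $K_n\to\infty$ and $K_n\le n$, Proposition~\ref{prop:lln}(a) gives, with high probability,
\[
A_n\ge\big|N_n(-n/\sqrt{K_n})\big|=\frac{n}{\alpha^2\sqrt{K_n}}(\Lambda_n+\oP(1))>\frac n{K_n}.
\]
Hence $n/A_n=\OP(1)$ and $\hat a-\alpha=\OP(n^{-1/2})$. The same argument with the observations $Y_k>0$ gives $\hat b-\beta=\OP(n^{-1/2})$.
\end{proof}

\section{Proof of Proposition~\ref{prop:limit}}\label{sec:limit}

By reflection we again assume $\alpha<\beta$. We have $\ell(z)=\ell^\circ(Lz)$, where $\ell^\circ$ is \eqref{eq:ell} with $L$ replaced by $1$. The process $\ell^\circ$ is right-continuous, jumps upwards and decreases strictly between jumps. Only jump points can therefore belong to its Argsup. If $T_i,T_i'$ are the arrival times of $N,N'$, these points are $\beta^2T_i$ and $-\alpha^2T_i'$ for $i\ge1$, and the values there are
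\[
\lambda i-(e^\lambda-1)T_i\qquad\text{and}\qquad(1-e^{-\lambda})T_i'-\lambda(i-1).
\]
Since $1-e^{-\lambda}<\lambda<e^\lambda-1$, the strong law shows that both sequences tend to $-\infty$, locally uniformly in $\lambda>0$. For fixed $\lambda$, the difference of any two of the values has a density, so almost surely there are no ties.

Thus $\ell^\circ$ has a unique maximizer $\zeta\ne0$. Almost surely, the maximizing index is unchanged under small perturbations of the given $(\alpha,\beta)$, so $\zeta$ is continuous there. Finally, $z^*=\zeta/L$, where $L$ is independent of $\zeta$ and has the law given in Proposition~\ref{prop:cox}. All assertions follow. \qed

\end{document}
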